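\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\newcommand\ZZ{\Z\big[\tfrac12\big]}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cU{\mathcal U}
\newcommand\bE{\mathbf E}
\newcommand\sK{\mathsf K}
\newcommand\wt{\widetilde}
\newcommand\To{\longrightarrow}
\newcommand\MU{\mathrm{MU}}
\newcommand\MSO{\mathrm{MSO}}
\newcommand\vir{\mathrm{vir}}
\newcommand\vd{\mathrm{vd}}
\newcommand\Ob{\mathrm{Ob}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ch{\operatorname{ch}}
\newcommand\tho{\operatorname{th}}
\newcommand\BJ{[M]^{\vir}_{BJ}}
\newcommand\BJb{\langle M\rangle^{\vir}_{BJ}}

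\numberwithin{equation}{section}
\newtheorem{thm*}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Powers of 2 and Calabi-Yau 4-folds]{Powers of 2 and counting sheaves \\ on Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Oh and Thomas proved that the Borisov-Joyce virtual class of an oriented projective $(-2)$-shifted symplectic scheme $M$ becomes algebraic when 2 is inverted. We find the power of 2 that is needed. If $\dim M$ exceeds the complex dimension of the virtual class by $\delta\ge1$, then $2^{\delta-1}$ times the class is algebraic in integral homology. This is optimal for every $\delta$. The proof uses power operations in cobordism and Morava $K$-theory.

We also lift the comparison of the two virtual cycles from homology to oriented bordism, again with an optimal power of 2. In odd virtual dimension the bordism class is killed by 2.
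\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a complex projective scheme with an oriented $(-2)$-shifted symplectic derived structure of virtual dimension $\vd$. The motivating examples are moduli spaces of stable sheaves $\cF$ on a Calabi-Yau 4-fold. At every point $x\in M$, closed or not, the obstruction space $\Ob_x$ is a nondegenerate quadratic space over the residue field. For sheaves it is $\Ext^2(\cF,\cF)$ with its Serre duality pairing.

\subsection*{Two virtual cycles \cite{BJ,OT1}}
Borisov and Joyce make $M$ into a compact oriented derived manifold, unique up to bordisms which fix the underlying topological space. This gives classes in oriented bordism and in homology,
$$
\BJb\ \in\ \MSO_{\vd}(M),\qquad \BJ\ \in\ H_{\vd}(M,\Z).
$$
When $\vd=2d$ is even, Oh and Thomas construct an algebraic cycle
$$
[M]^{\vir}\ \in\ A_d\big(M,\ZZ\big).
$$
In \cite[Theorems 4 and 5]{OT2} they prove that $\BJ=[M]^{\vir}$ in $H_{\vd}\big(M,\ZZ\big)$, and that $2\BJ=0$ when $\vd$ is odd.

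So some multiple $2^k\BJ$ is \emph{algebraic}: it is the class of an algebraic cycle with integer coefficients. The argument of \cite[Appendix A]{OT2} passes to a flag bundle of an auxiliary $SO(2n,\C)$ bundle on $M$, following Edidin and Graham \cite{EG}, and gives $k=n-1$. But $n$ depends on a choice of locally free resolution, and is not controlled by the dimension of $M$.

\subsection*{The optimal power of 2}
Our main result is that the excess dimension of $M$ is enough to bound $k$. It makes no assumption on the singularities of $M$ or on the size of its obstruction spaces.

\begin{thm*}\label{main}
Suppose $\vd=2d$ is even and $\dim M\le d+\delta$, where $\delta\ge1$. Then
$$
2^{\delta-1}\BJ\ \in\ H_{2d}(M,\Z)
$$
is the class of an algebraic cycle with integer coefficients.
\end{thm*}

When $M$ is smooth its obstruction bundle has rank at most $2\delta$, and this is the theorem of \cite{EG}. In general the rank cannot be reduced in this way. Instead we raise the virtual class to its $2^n$th power for $n\gg0$, equivariantly for $G=(\Z/2)^n$. This tensors the quadratic form with a Pfister form. The result can be split by passing to quadrics whose classes are \emph{units} in the $n$th Morava $K$-theory, so splitting it introduces no denominators. The factor $2^{\delta-1}$ appears when we recover the virtual class from its power.

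\subsection*{Bordism}
We also compare the two constructions before passing to homology. Recall that a quadratic space is the sum of a hyperbolic space and an \emph{anisotropic part}.

\begin{thm*}\label{bord}
Suppose $\vd=2d$ is even. Let $m\ge1$ be such that the anisotropic part of every $\Ob_x$ has dimension at most $2m$. Then there are smooth projective $d$-folds $Y_j$, morphisms $f_j\colon Y_j\to M$ and integers $a_j$ with
\begin{align*}
\sum\nolimits_ja_j\,[Y_j\to M]\ &=\ 2^{m-1}\BJb\quad\text{in }\ \MSO_{2d}(M),\\
\sum\nolimits_ja_j\,f_{j*}[Y_j]\ &=\ 2^{m-1}[M]^{\vir}\quad\ \text{in }\ A_d\big(M,\ZZ\big).
\end{align*}
\end{thm*}

For instance we can take any $m\ge1$ with $\dim\Ob_x\le2m$ at all closed points. Mapping to homology and inverting 2 gives back \cite[Theorem 4]{OT2}. The odd dimensional statement lifts to bordism too.

\begin{thm*}\label{odd}
If $\vd$ is odd then $2\BJb=0$ in $\MSO_{\vd}(M)$.
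\end{thm*}

\subsection*{Sharpness}
None of these constants can be lowered.

\begin{thm*}\label{sharp}
There are examples of $M$, smooth as schemes, as follows.
\begin{enumerate}
\item For every $\delta\ge1$ and $d\ge3\delta$, one with $\vd=2d$, $\dim M=d+\delta$ and $\dim\Ob_x=2\delta$ for which $k\BJ$ is algebraic only if $2^{\delta-1}$ divides $k$. This remains true modulo torsion.
\item For every $d\ge1$, one with $\vd=2d$ and $\dim M=d+2$ for which $\BJ$ is not algebraic.
\item For every odd $\vd\ge1$, one with $\BJ\ne0$.
\end{enumerate}
\end{thm*}

Part (1) is an explicit projective counterpart of the theorem of Field and Totaro \cite{Fi} that the Edidin-Graham factor is optimal on $BSO(2n,\C)$. Part (2) uses the threefolds of Benoist and Ottem \cite{BO}.

\subsection*{Sheaves on Calabi-Yau 4-folds}
For moduli of sheaves the power of 2 is also bounded independently of the last two components of the Chern character. So one power serves for a whole generating series.

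\begin{thm*}\label{CY}
Fix a polarised Calabi-Yau 4-fold and classes $\ch_0,\ch_1,\ch_2$ with $\ch_0>0$ or $\ch_0=\ch_1=0$. There is an $m$, independent of $\ch_3$ and $\ch_4$, for which Theorem \ref{bord} applies to every fine, oriented, projective moduli space of stable sheaves with these classes and even $\vd$.
\end{thm*}

Two questions remain open. We have not realised the examples of Theorem \ref{sharp} as moduli spaces of sheaves, so we do not know if the power of 2 can be removed altogether for these; see Remark \ref{last}. And for $\delta\ge3$ we do not determine whether Theorem \ref{main} can be improved when $0<d<3\delta$.

\subsection*{Related work}
We use the global Kuranishi chart of \cite{OT2} throughout, and blow up the zero locus of an isotropic section as Kiem and Park do \cite{KP}. Three ideas from elsewhere lie behind Theorem \ref{main}. Vishik \cite{Vi} used operations in algebraic cobordism to descend cycles along quadrics. Sechin and Semenov \cite{SS} showed that the $n$th Morava $K$-theory splits the quadrics of forms in the $(n+2)$nd power of the fundamental ideal; Proposition \ref{tau} is an equivariant version of a special case. And Ando \cite{An} showed that at height $n$ the power operation of $(\Z/p)^n$ yields an Adams operation.

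\subsection*{Notation}
We write $\MU^*$ and $\MSO^*$ for complex and oriented cobordism of the underlying topological space, and $\Z_2$ for the 2-adic integers.

For $Y$ smooth and quasi-projective, $\Omega^*(Y)$ denotes algebraic cobordism. We use the following facts from \cite{LM}. As a group it is generated by projective morphisms from smooth varieties. As a module over $\Omega^*(\mathrm{pt})=\MU^{2*}(\mathrm{pt})$ it is generated by resolutions of subvarieties of $Y$. It is invariant under passing to affine bundles, satisfies the projective bundle formula, and surjects onto $\Omega^*$ of any open subset. There are ring maps to $A^*(Y)$ and $\MU^{2*}(Y)$ respecting pullbacks, projective pushforwards and Chern classes.

We call a class in $\MU^*(Y)$, $\MSO^*(Y)$ or $H^*(Y,\Z)$ \emph{algebraic} if it comes from $\Omega^*(Y)$. Pullbacks of bundles are often suppressed.

\setcounter{tocdepth}{1}
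\tableofcontents

\section{Euler classes of orthogonal bundles}\label{euler}

\subsection*{Reductions}
An orthogonal bundle $E$ splits as $E^\R\oplus iE^\R$, where $E^\R$ is a maximal positive definite real subbundle. The space of choices is contractible, and an orientation of $E$ is the same as one of $E^\R$.

An isotropic subbundle $U\subset E$ meets $iE^\R$ only in the zero section, so it projects injectively to $E^\R$. The orthogonal complement of its image is a maximal positive definite subbundle of the \emph{reduction} $F=U^\perp/U$. Thus
\begin{equation}\label{red}
E^\R\ \cong\ U\oplus F^\R.
\end{equation}
We orient $F$ so that \eqref{red} preserves orientations. A maximal isotropic $\Lambda\subset E$, of half the rank of $E$, is \emph{positive} if $\Lambda\cong E^\R$ preserves orientations. These conventions agree with \cite[Section 2]{OT1}.

An $SO(2n,\C)$ bundle $F$ has an Euler class $e(F^\R)$ in $\MSO^{2n}$ and an Edidin-Graham class $\sqrt e(F)$ in $A^n\otimes\ZZ$. If $\Lambda\subset F$ is a positive maximal isotropic, both are equal to $c_n(\Lambda)$.

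\subsection*{Algebraic representatives}
We may make birational modifications freely, because of the following.

\begin{lem}\label{unit}
Let $g\colon Y'\to Y$ be a projective birational morphism of smooth quasi-projective varieties. There is an integer polynomial $u$ in $g_*1\in\Omega^0(Y)$ such that $u\cdot g_*1=1$ in both $\MU^0(Y)$ and $A^0(Y)$.
\end{lem}

\begin{proof}
The class $1-g_*1$ vanishes in $A^0(Y)$. It is nilpotent in $\MU^0(Y)$, since it vanishes at every point and $Y$ has the homotopy type of a finite complex. Take $u=\sum_{i=0}^N(1-g_*1)^i$ for $N\gg0$.
\end{proof}

\begin{prop}\label{y}
Let $F$ be an $SO(2n,\C)$ bundle on a smooth connected quasi-projective variety $Y$. Suppose the anisotropic part of its generic fibre has dimension at most $2m$, where $m\ge1$. Then there is a class $y\in\Omega^n(Y)$ with images
$$
2^{m-1}e(F^\R)\,\in\,\MSO^{2n}(Y)\quad\text{and}\quad2^{m-1}\sqrt e(F)\,\in\,A^n\big(Y,\ZZ\big).
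$$
\end{prop}

\begin{proof}
The case $n=0$ is trivial, and the case $1\le n<m$ follows from the case $n=m$. So suppose $n=m$. Let $\pi$ be the projection to $Y$ of the bundle of positive maximal isotropics $\Lambda\subset F$, and set
$$
y\ :=\ \pi_*\big(c_{\mathrm{top}}(T_\pi)\,c_n(\Lambda)\big).
$$
The fibre of $\pi$ has Euler characteristic $2^{n-1}$, so $y$ has the required image in the Chow group. Its image in $\MSO^{2n}(Y)$ is $\xi\cdot e(F^\R)$, where $\xi:=\pi_*e(T_\pi)\in\MSO^0(Y)$. The class $\xi-2^{n-1}$ is nilpotent and we must show it is zero. We check this after localising at 2 and after inverting 2.

By Becker and Gottlieb \cite{BG}, $\xi$ is the image of a stable cohomotopy class of $Y$, namely the transfer of $1$. The spectrum $\MSO_{(2)}$ is a wedge of Eilenberg-MacLane spectra \cite[Chapter IV]{Ru}, so its unit map factors through $H\Z_{(2)}$. Therefore the localisation of $\xi$ is determined by the image of the transfer in $H^0(Y,\Z_{(2)})$, which is $2^{n-1}$.

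After inverting 2 the class $\xi$ is a unit, so $\pi^*$ is injective on $\MSO^*\otimes\ZZ$. Applying also the splitting principle to $\Lambda$, we may assume that the structure group of $F^\R$ is a maximal torus of $SO(2n,\R)$. A generic element of its Lie algebra defines a section of $T_\pi$. This vanishes transversally, with complex linear derivative, along the $2^{n-1}$ sections of $\pi$ given by the fixed points of the torus. So again $\xi=2^{n-1}$.

Finally suppose $n>m$. The generic fibre of $F$ has an isotropic subspace of dimension $n-m$. Resolving the corresponding rational section of the Grassmann bundle gives $g\colon Y'\to Y$ as in Lemma \ref{unit} and an isotropic subbundle $U\subset g^*F$ of rank $n-m$. Let $y'$ be the class already constructed for $U^\perp/U$. By \eqref{red}, and the formula $\sqrt e(g^*F)=c_{n-m}(U)\sqrt e(U^\perp/U)$ \cite[Section 3]{KP}, we can take $y=u\cdot g_*\big(c_{n-m}(U)\,y'\big)$.
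\end{proof}

\section{The Borisov-Joyce bordism class}\label{chart}

\subsection{Review of the global chart}
Fix an embedding $M\subset P:=\PP^N$ with ideal $J$, where $N>\dim M$. By \cite[Propositions 4.1--4.3]{OT1} the virtual tangent complex of $M$ can be written
$$
T\xrightarrow{\ a\ }E_1\xrightarrow{\ a^*}T^*,
$$
with $E_1$ a special orthogonal bundle and $\vd=2\rk T-\rk E_1$. So $\Ob_x$ is the reduction of the fibre of $E_1$ at $x$ by the image of $a_x$.

The obstruction theory is given by compatible surjections $E_1^*\to J/J^2$ and $T^*\to\Omega_P|_M$. The first embeds the normal cone $C_{M/P}$ in $E_1$. Let $K$ be the kernel of the second. Then $(c,v)\mapsto c+a(v)$ embeds
\begin{equation}\label{cone}
C\ :=\ \big(C_{M/P}\times_MT\big)\big/\,T_P|_M
\end{equation}
in $E_1$ as an isotropic cone of pure dimension $\rk T\ge N$. For even $\vd$ the algebraic virtual cycle is the square root Gysin class $[M]^{\vir}=\sqrt{0^!_{E_1}}\,[C]$.

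Here is what we need about the real virtual cycle.

\begin{prop}[\cite{OT2}]\label{gc}
There are a $C^\infty$ extension of $K^*$ to a neighbourhood of $M$ in $P$, a neighbourhood $V$ of $M$ in its total space, a $C^\infty$ bundle $E=E^\R\oplus iE^\R$ on $V$ extending $E_1$, a section $s$ of $E$, and a $C^\infty$ splitting $\sigma\colon K^*\to T$ with the following properties.
\begin{enumerate}
\item Write points of $V$ as $(x,\kappa)$ with $x\in P$ and $\kappa\in K_x^*$. Near any point of $M$, in a suitable frame of $E$,
\begin{equation}\label{taylor}
s(x,\kappa)\ =\ f(x)+g(x)\kappa+O\big(|f(x)|^2+|\kappa|^2\big).
\end{equation}
Here $f$ is a holomorphic vector of generators of $J$ lifting $E_1^*\to J/J^2$, and $g$ is smooth with $g|_M=a\circ\sigma$.
\item Let $s^+$ be the component of $s$ in $E^\R$. Then $(V,E^\R,s^+)$ is a global chart for one of the Borisov-Joyce derived manifold structures on $M$, and $\BJ=C\cdot iE_1^\R$ in $H_{\vd}(M,\Z)$.
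\end{enumerate}
\end{prop}

Part (2) is \cite[Theorem 8.1]{OT2}. Part (1) restates the construction in \cite[Sections 5.2 and 5.3]{OT2}, where $s$ is prescribed modulo the square of the ideal generated by $J$ and $\kappa$. In a local holomorphic splitting $T^*=\Omega_P|_M\oplus K$, a section of $E_1^*$ with images $f\in J/J^2$ and $(df,k)\in T^*$ pairs with $s$ to give $f+k+\langle\partial f,e_i\rangle$. The smooth sections $e_i$ of $T_P\otimes K$ are chosen there so that the retractions $(\omega,k)\mapsto k+\langle\omega,e_i\rangle$ glue. The dual of the glued retraction is $\sigma$.

By (2), $\BJb$ is Poincar\'e dual to the localised Euler class
$$
e(E^\R,s^+)\ \in\ \MSO^{\rk E_1}(V,V\smallsetminus M)\ \cong\ \MSO_{\vd}(M).
$$

\subsection{Resolving the chart}
A singular cone has no preferred fundamental class in bordism, so we resolve the ambient space instead. By Hironaka's theorem there is a projective birational morphism $\rho\colon\wt P\to P$, with $\wt P$ smooth, such that $\rho^{-1}(M)$ is a divisor $D=\sum n_iD_i$ with smooth components. Let $L=\cO(D)$, with its canonical section $z$. The normal cone $L|_D$ maps properly to $C_{M/P}$, and injectively on each fibre.

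Let $p\colon B\to M$ be the affine bundle of splittings $K^*\to T$. By \eqref{cone} the tautological splitting gives an isomorphism
\begin{equation}\label{prod}
p^*\big(C_{M/P}\times_MK^*\big)\ \cong\ p^*C.
\end{equation}
So over the smooth variety $B_i:=B\times_MD_i$, the bundle $W:=L\oplus K^*$ is an algebraic isotropic subbundle of $E_1$. Let $F_i$ be its reduction. As $B_i\to D_i$ is an affine bundle, we identify cohomology classes on $B_i$ with classes on $D_i$, in each of the theories we use.

\begin{prop}\label{formula}
There are classes $\gamma_i\in\Omega^0(D_i)$, with images $n_i\in A^0(D_i)$, such that
\begin{equation}\label{f1}
\BJb\ =\ \sum\nolimits_i\rho_*\big(\gamma_i\,e(F_i^\R)\cap[D_i]\big)\quad\text{in }\ \MSO_{\vd}(M).
\end{equation}
If $\vd$ is even then also
\begin{equation}\label{f2}
[M]^{\vir}\ =\ \sum\nolimits_in_i\,\rho_*\big(\sqrt e(F_i)\cap[D_i]\big).
\end{equation}
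\end{prop}

\begin{proof}
Since $V\to P$ is a submersion, $\wt V:=V\times_P\wt P$ is a manifold. The pushforward of $1$ from $\wt V$ to $V$ is the pullback of $\rho_*1$. Let $u\in\Omega^0(P)$ be given by Lemma \ref{unit}. By the projection formula, $\BJb$ is the pushforward to $M$ of the Poincar\'e dual of
$$
u\cdot e(E^\R,s^+)\ \in\ \MSO^{\rk E_1}\big(\wt V,\wt V\smallsetminus D\big).
$$

On $\wt V$ the bundle $W=L\oplus K^*$ has the section $\zeta=(z,\kappa)$, with zero set $D$. The splitting $\sigma$ is a continuous section of $p$, so it defines an isotropic embedding $\Phi\colon W|_D\to E|_D$. Extend $\Phi$ continuously to a neighbourhood of $D$ in $\wt V$. In a local trivialisation of $L$ we have $f\circ\rho=z\bar f$, where $\bar f$ is holomorphic and equals $\Phi|_L$ along $D$. So \eqref{taylor} gives
$$
s\ =\ \Phi(\zeta)+o\big(|\zeta|\big)
$$
as we approach the compact set $D$.

The component $\Phi^+\colon W\to E^\R$ is injective along $D$ by isotropy, and hence near $D$. So on a small neighbourhood of $D$, the linear homotopy from $s^+$ to $\Phi^+(\zeta)$ has no zeros outside $D$. Therefore
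$$
e(E^\R,s^+)\ =\ e(K^*,\kappa)\cdot e(L,z)\cdot e\big(E^\R/\Phi^+(W)\big).
$$
The section $\kappa$ is transverse, so the first factor cuts $\wt V$ down to an open set of $\wt P$. By \eqref{red} the last factor restricts on $D_i$ to $e(F_i^\R)$.

It remains to expand the middle factor. Let $x_i\in\MU^2(\wt P,\wt P\smallsetminus D)$ be the Euler class of $\cO(D_i)$, localised by its canonical section; it is dual to $[D_i]$. Line bundles trivialised on a subspace are classified by maps of pairs to $(\C\PP^\infty,\mathrm{pt})$, so their localised Euler classes obey the formal group law. Thus $e(L,z)=\sum_ix_iH_i$, where $H_i$ is a power series in the $c_1(\cO(D_j))$ with constant term $n_i$. Setting $\gamma_i:=(uH_i)|_{D_i}$ proves \eqref{f1}.

For \eqref{f2}, recall that $[C_{M/P}]$ is the pushforward of $\big[L|_D\big]=\sum n_i\big[L|_{D_i}\big]$ \cite[Section 4.2]{Fu}. By \eqref{prod}, $p^*[C]$ is then the pushforward of $\sum n_i\big[W|_{B_i}\big]$. The square root Gysin map commutes with flat pullback and proper pushforward, and takes the class of the isotropic subbundle $W|_{B_i}$ to $\sqrt e(F_i)\cap[B_i]$ \cite[Sections 4 and 5]{KP}. This proves the pullback of \eqref{f2} to $B$, and $p^*$ is an isomorphism on Chow groups.
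\end{proof}

\begin{proof}[Proof of Theorem \ref{bord}]
Let $x\in M$ be the image of the generic point of $B_i$. Over $\C(B_i)$, both $F_i$ and $\Ob_x$ are reductions of $E_1$, so they have the same anisotropic part. It has dimension at most $2m$. Proposition \ref{y} therefore gives classes $y_i\in\Omega^*(B_i)=\Omega^*(D_i)$. Write each $\gamma_iy_i$ as an integer combination of smooth projective varieties over $D_i$, and map these to $M$. The two identities are now \eqref{f1} and \eqref{f2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Now $F_i^\R$ has odd rank, so multiplication by $-1$ reverses its orientation. Hence $e(F_i^\R)=-e(F_i^\R)$ in $\MSO^*(D_i)$, and we apply \eqref{f1}.
\end{proof}

\section{Power operations}\label{power}

We will deduce Theorem \ref{main} from the following result, in which the bound does not depend on the rank of the bundle.

\begin{thm}\label{push}
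Let $\pi\colon Y\to Z$ be a morphism of smooth connected projective varieties. Let $E$ be an $SO(2r,\C)$ bundle on $Z$ and $U\subset\pi^*E$ an isotropic subbundle, with reduction $F$. Suppose that
$$
b\ :=\ \pi_*e(F^\R)\ \in\ H^{2c}(Z,\Z)
$$
has degree $2c\ge2$. Then $2^{c-1}b$ is algebraic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The cone $C$ \eqref{cone} has pure dimension greater than $\dim M$, so none of its components lies in the zero section. Its blow up in the zero section is the total space of the isotropic line bundle $U=\cO(-1)\subset E_1$ over $\PP(C)$. Let $F=U^\perp/U$. By Proposition \ref{gc}(2), the projection formula and \eqref{red}, $\BJ$ is the pushforward of $e(F^\R)\cap[\PP(C)]$; compare \cite[Section 10]{OT2}.

Fix an irreducible component of $\PP(C)$. Let $Z$ be a resolution of its image in $M$, and let $Y$ be a resolution of the component which maps to $Z$. The contribution of this component to $\BJ$ is an integer multiple of the pushforward of $b\cap[Z]$, with $b$ as in Theorem \ref{push} and
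$$
c\ =\ \dim Z-d\ \le\ \delta.
$$
If $c\le0$ then $b$ is an integer or zero. Otherwise $2^{\delta-1}b$ is algebraic by Theorem \ref{push}.
\end{proof}

For the rest of this Section we work in the setting of Theorem \ref{push}. Fix $n\ge2$ with
$$
2^n-1\ >\ \dim Z,
$$
and let $G=(\Z/2)^n$ act trivially on $Z$. A subscript $G$ denotes Borel equivariant cohomology.

Let $G$ act by signs on $S_N:=(\C^N\smallsetminus0)^n$. For a smooth projective $G$-variety $X$, we call a class in $\MU^*_G(X)$ \emph{algebraic} if its restriction to $(X\times S_N)/G$ is algebraic for every $N$. These classes form a subring which contains the power series in Chern classes of equivariant bundles. They are preserved by equivariant pullbacks and pushforwards.

\subsection{Morava $K$-theory}
Write $\MU_*=\Z[x_1,x_2,\dots]$ with $\deg x_j=2j$. Let $\sK$ be the $\MU$-module spectrum obtained from $\MU$ by killing the $x_j$ with $j\ne2^n-1$, inverting $v:=x_{2^n-1}$ and completing at 2 \cite[Chapter V]{EKMM}. We need no product on $\sK$, only the module map $\MU\to\sK$.

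We set $v=1$, so that degrees are taken modulo $2(2^n-1)$ and the coefficient ring is $\Z_2$. By the choice of $n$, the Atiyah-Hirzebruch spectral sequence gives
\begin{equation}\label{KH}
\sK^*(Z,Z')\ =\ H^*(Z,Z';\Z_2)
\end{equation}
for any subcomplex $Z'\subset Z$. For $0\le i\le2\dim Z$ the resulting map $\MU^i(Z)\to H^i(Z,\Z_2)$ is the usual one.

We will use two elements of $\MU_{2(2^n-1)}$ which are 2-local polynomial generators, and therefore map to units of $\Z_2$. The first is the class of a smooth quadric of dimension $2^n-1$. Its Milnor number is $2(2^n+1)-2^{2^n}\equiv2\pmod4$. The second is the coefficient of $t^{2^n}$ in the 2-series $[2](t)$ of the formal group law. For degree reasons, the image of $[2](t)/t$ in $\Z_2[[t]]$ is a series in $t^{2^n-1}$. So Weierstrass preparation gives
\begin{equation}\label{2series}
[2](t)\ =\ t\,\big(t^{2^n-1}-\theta\big)\cdot(\text{unit}),\qquad\theta\,\in\,2\,\Z_2^\times.
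\end{equation}

It follows that
$$
R\ :=\ \Z_2[[t_1,\dots,t_n]]\big/\big([2](t_1),\dots,[2](t_n)\big)
$$
is a local ring, free of finite rank over $\Z_2$. The Gysin sequence of the circle bundle $B\Z/2\to\C\PP^\infty$, applied $n$ times, gives
\begin{equation}\label{kun}
\sK^*_G(Z,Z')\ =\ H^*(Z,Z';\Z_2)\otimes_{\Z_2}R.
\end{equation}
Here the $t_i$ are the first Chern classes of the $n$ sign characters of $G$. Let
$$
\eta\ :=\ \prod\nolimits_{\chi\ne1}c_1(\chi)\ \in\ \MU^*(BG),
$$
where $\chi$ runs through the nontrivial characters. This is the Euler class of the reduced regular representation. The next Lemma is the source of the constant in Theorem \ref{push}.

\begin{lem}\label{eta}
In $R$ we have $\eta^c=\theta^{c-1}\eta$ and $\eta\notin2R$.
\end{lem}

\begin{proof}
By \eqref{2series}, the series $[2](t)$ has $2^n$ zeros of positive valuation in $\overline\Q_2$, all simple. Under the formal group law they form a group $A\cong(\Z/2)^n$. Evaluation embeds $R$ in the ring of functions on $A^n=\Hom(\widehat G,A)$, where $\widehat G$ is the character group. At a homomorphism with nontrivial kernel, $\eta$ takes the value $0$. At an isomorphism, its value is the product of the roots of $t^{2^n-1}-\theta$, which is $\theta$. Hence $\eta^2=\theta\eta$.

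Next, $R/2R=\mathbb F_2[t_1,\dots,t_n]\big/\big(t_1^{2^n},\dots,t_n^{2^n}\big)$. The lowest order term of $\eta$ is the product of all nonzero linear forms in the $t_i$. This is a nonzero polynomial of degree less than $2^n$, so it is nonzero in $R/2R$.
\end{proof}

Let $\Alg^*\subset H^{2*}(Z,\Z_2)$ be the $\Z_2$-span of the classes of subvarieties.

\begin{lem}\label{extract}
The image in \eqref{kun} of an algebraic class $x\in\MU^*_G(Z)$ lies in $\Alg^*\otimes R$.
\end{lem}

\begin{proof}
The variety $S_N/G$ is open in a vector bundle over $(\PP^{N-1})^n$. So $\Omega^*(Z\times S_N/G)$ is generated over $\Omega^*(Z)$ by monomials in the $t_i$. In turn $\Omega^*(Z)$ is generated over $\MU_*$ by resolutions of subvarieties, and \eqref{KH} takes these to their cycle classes. Therefore the image of $x$ lies in $\Alg^*\otimes R+I_N$, where $I_N$ is the kernel of $\sK^*_G(Z)\to\sK^*(Z\times S_N/G)$.

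All the groups involved are finitely generated $\Z_2$-modules, and so compact. Thus the $\lim^1$ term in the Milnor sequence vanishes, and $\bigcap_NI_N=0$. By compactness again, $\bigcap_N\big(\Alg^*\otimes R+I_N\big)=\Alg^*\otimes R$.
\end{proof}

\subsection{Twisted classes}
For a virtual real bundle $\xi$ on $X$, let $\MU^*(X;\xi)$ be the cohomology of its Thom spectrum. There are relative and equivariant versions, and we omit degrees from the notation. Cup product adds twists. A proper map of complex manifolds has a pushforward for any twist pulled back from its target.

A complex bundle $\Lambda$ has a Thom class $\tho(\Lambda)\in\MU^*(X;\Lambda)$, by which we identify twists that differ by $\Lambda$. Any real bundle $\xi$ has a tautological Euler class in $\MU^*(X;-\xi)$, coming from stable cohomotopy. A section without zeros on $X'\subset X$ lifts it to $\MU^*(X,X';-\xi)$.

So by \eqref{red}, an isotropic subbundle $U$ of an orthogonal bundle $E$ on $X$ defines a class
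$$
\varepsilon(U)\ \in\ \MU^*\big(X;-E^\R\big),
$$
the tautological Euler class of $(U^\perp/U)^\R$. A maximal isotropic $\Lambda\subset E$ defines $\tho(\Lambda)\in\MU^*(X;E^\R)$.

\begin{lem}\label{cell}
Suppose $X$ is smooth and quasi-projective, and $E,U,\Lambda$ are algebraic. Then $\tho(\Lambda)\,\varepsilon(U)\in\MU^*(X)$ is algebraic.
\end{lem}

\begin{proof}
By Jouanolou's trick we may assume $X$ is affine. Then $E\cong\Lambda\oplus\Lambda^*$, and $\Lambda$ is pulled back from a Grassmannian. So our class is pulled back from the bundle of isotropic subspaces of $\Lambda\oplus\Lambda^*$ over that Grassmannian. This is a smooth projective variety paved by affine spaces, so all of its complex cobordism is algebraic.
\end{proof}

\subsection{A Thom class}
Give $\C[G]$ the quadratic form for which $G$ is an orthonormal basis, and consider the equivariant orthogonal bundle
$$
\bE\ :=\ E\otimes\C[G],\qquad\bE^\R\ =\ E^\R\otimes\R[G].
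$$
An oriented frame $E^\R_z\cong\C^r$ at $z\in Z$ identifies $\bE_z^\R$ with the complex representation $\C[G]^{\oplus r}$. So any $\tau\in\MU^*_G(Z;\bE^\R)$ restricts at $z$ to
\begin{equation}\label{lambda}
\lambda\cdot\tho\big(\C[G]^{\oplus r}\big)\quad\text{for some }\ \lambda\in\MU^*(BG).
\end{equation}
The oriented frame bundle is connected, so $\lambda$ is independent of $z$ and of the frame. We will construct a class $\tau$, out of algebraic data, for which $\lambda$ is invertible in $R$.

Let $k=\C(Z)$. The generic fibre of $E$ has even dimension and trivial discriminant, so it is Witt equivalent to a sum of 2-fold Pfister forms \cite{Lam}. We may add a trivial hyperbolic bundle $\cO^l\oplus\cO^l$ to $E$, and $\cO^l$ to $U$, without changing $F$. So we may assume that
\begin{equation}\label{pf}
E_k\ \cong\ \bigoplus\nolimits_{i=1}^j\langle1,a_i\rangle\otimes\langle1,c_i\rangle,\qquad a_i,c_i\in k^\times.
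\end{equation}

\begin{prop}\label{tau}
There are a smooth projective $G$-variety $X$, an invariant morphism $f\colon X\to Z$, an equivariant maximal isotropic $\Lambda\subset f^*\bE$ and an algebraic class $\gamma\in\MU^0_G(X)$ such that for
$$
\tau\ :=\ f_*\big(\gamma\,\tho(\Lambda)\big)\ \in\ \MU^*_G\big(Z;\bE^\R\big)
$$
the class $\lambda$ \eqref{lambda} maps to a unit in $R$.
\end{prop}

\begin{proof}
Let $Q_i$ be the projective quadric of dimension $2^n-1$ over $k$ given by
\begin{equation}\label{Qi}
\sum\nolimits_{g\in G}x_g^2+c_i\,y^2\ =\ 0.
\end{equation}
By permuting the $x_g$, the group $G$ acts faithfully on its function field $k_i$.

The form $\langle1,c_i\rangle\otimes k_i[G]$, with its semilinear $G$-action, descends to $k_i^G$. The descended form is the tensor product of $\langle1,c_i\rangle$ with the trace form of the multiquadratic extension $k_i/k_i^G$, so it is a Pfister form. It contains the invariant vector
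$$
\Big(\sum\nolimits_g(x_g/y)\,[g],\ \ 2^{-n/2}\sum\nolimits_g[g]\Big),
$$
which is isotropic by \eqref{Qi}. Isotropic Pfister forms are hyperbolic \cite[Chapter X]{Lam}. Thus $\langle1,c_i\rangle\otimes k_i[G]$ has a $G$-invariant maximal isotropic subspace $\Lambda_i$.

Over the function field of $\prod_iQ_i$, set $\Lambda_0:=\bigoplus_i\Lambda_i$. Then $\Lambda:=\Lambda_0\oplus\Lambda_0$ is a maximal isotropic of $\bE$, with the two copies corresponding to the two entries of $\langle1,a_i\rangle$ in \eqref{pf}.

By equivariant resolution of singularities there is a smooth projective $G$-variety $X_0\to Z$ with generic fibre $\prod_iQ_i$. The subspaces $\Lambda\subset\bE$ and $\Lambda_0\subset\cO^{2j}\otimes\C[G]$ define equivariant rational sections of Grassmann bundles over $X_0$. Resolve them by an equivariant projective birational morphism $h\colon X\to X_0$ with $X$ smooth. Then $\Lambda$ and $\Lambda_0$ extend to equivariant subbundles on $X$. The identity $\Lambda=\Lambda_0\oplus\Lambda_0$ holds over a dense open set of $Z$.

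Let $u\in\MU^0_G(X_0)$ be the polynomial in $h_*1$ given by Lemma \ref{unit}, so $u\cdot h_*1=1$ after forgetting the $G$-action. The Thom classes of $\Lambda_0$ and of its complex conjugate are related by $\tho(\overline\Lambda_0)=\nu\cdot\tho(\Lambda_0)$, where $\nu$ is a universal power series in the Chern classes of $\Lambda_0$. So
$$
\gamma\ :=\ \nu\cdot h^*u
$$
is algebraic.

Since $R$ is local, we may forget the $G$-action when checking that $\lambda$ is a unit. Fix a general point $z\in Z$. Rescaling summands by square roots of the $a_i(z)$ identifies $\bE_z$ with the orthogonal sum of two copies of one quadratic space $E_0$, and preserves $\Lambda_0$. So on the fibre $X_z$, the trivial real bundle $E_0^\R$ gets a complex structure $I$ from $\Lambda_0$. The class $\nu\tho(\Lambda)$ is the Thom class of the complex structure $(I,-I)$ on $E_0^\R\oplus E_0^\R$.

Now $(I,-I)$ anticommutes with the \emph{constant} complex structure $I'(w,w')=(-w',w)$. So the two are homotopic, through the complex structures $\cos\phi\,(I,-I)+\sin\phi\,I'$. Thus $\nu\tho(\Lambda)$ is pulled back from the point $z$, and the image of $\lambda$ in $\MU_*$ is
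$$
\pm\int_{X_z}h^*u\ =\ \pm\big[(X_0)_z\big].
$$
This is a product of smooth quadrics of dimension $2^n-1$, so it maps to a unit in $\Z_2$.
\end{proof}

\subsection{Proof of Theorem \ref{push}}
We use the power operation of tom Dieck and Quillen \cite{tD,Qu}. Its external form takes a class on $Z$ to an equivariant class on the product $Z^{\times G}$ of $|G|$ copies of $Z$. It is natural and multiplicative. It commutes with pushforwards, Thom classes and tautological Euler classes. Restricting to the diagonal gives
$$
\mathsf P\,\colon\ \MU^*(Z,Z';\xi)\ \To\ \MU^*_G\big(Z,Z';\xi\otimes\R[G]\big),
$$
which is additive modulo transfers from proper subgroups of $G$. Define
$$
\beta\ :=\ \pi_*\varepsilon(U)\ \in\ \MU^*\big(Z;-E^\R\big),\qquad x\ :=\ \tau\cdot\mathsf P(\beta)\ \in\ \MU^*_G(Z).
$$
The image of $\beta$ in ordinary cohomology, untwisted by the orientation of $E^\R$, is $b$.

\subsection*{The class $x$ is algebraic}
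Let $\Gamma\to Z$ be the bundle of isotropic subspaces $\cU\subset E$ of the same rank as $U$. Then $U$ defines a morphism $Y\to\Gamma$, and $\beta$ is the pushforward of $[Y\to\Gamma]\cdot\varepsilon(\cU)$. So the external power of $\beta$ is the pushforward of
$$
\big[Y^{\times G}\to\Gamma^{\times G}\big]\cdot\varepsilon\big(\cU^{\times G}\big)
$$
along the smooth morphism $\Gamma^{\times G}\to Z^{\times G}$. Its base change along $X\to Z\subset Z^{\times G}$ is a smooth projective $G$-variety $X'$, on which $\cU^{\times G}$ is an isotropic subbundle of $\bE$. By base change and the projection formula, $x$ is the pushforward from $X'$ to $Z$ of
$$
\gamma\cdot\big[Y^{\times G}\to\Gamma^{\times G}\big]\big|_{X'}\cdot\tho(\Lambda)\,\varepsilon\big(\cU^{\times G}\big).
$$
The first two factors are algebraic. So is the last, by Lemma \ref{cell} applied on each $(X'\times S_N)/G$. Hence $x$ is algebraic.

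\subsection*{The leading term of $x$}
Pick a smooth section of $F^\R$ transverse to the zero section. Its zero locus $\Sigma\subset Y$ is a compact manifold of real dimension $2\dim Z-2c$. So $\pi(\Sigma)$ misses the $(2c-1)$-skeleton $Z'$ of a general smooth triangulation of $Z$. The section therefore lifts $\beta$ to $\MU^*(Z,Z';-E^\R)$. This gives lifts of $b$ and $x$ to
$$
\wt b\ \in\ H^{2c}(Z,Z';\Z)\quad\text{and}\quad\wt x\ \in\ \MU^*_G(Z,Z').
$$

Let $\Delta$ be an oriented $2c$-simplex, and trivialise $E^\R|_\Delta\cong\C^r$. Then $\beta$ restricts to $b_\Delta\,\iota$, where $\iota$ generates $\MU^{2c}(\Delta,\partial\Delta)=\Z$ and $b_\Delta$ is the value of $\wt b$ on $\Delta$.

The class $\iota$ is the Thom class of $\C^c$. So $\mathsf P(\iota)$ is the restriction of $\tho(\C[G]^{\oplus c})$ to the diagonal, which is $\eta^c\iota$. Also $\mathsf P(b_\Delta)-b_\Delta$ is a sum of transfers from proper subgroups. These are killed by $\eta$, since $\eta$ restricts to zero on any proper subgroup. As $c\ge1$, we find
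$$
\wt x\,\big|_{(\Delta,\partial\Delta)}\ =\ \lambda\cdot\mathsf P(b_\Delta)\,\eta^c\,\iota\ =\ b_\Delta\,\lambda\,\eta^c\,\iota.
$$

A class in $H^{2c}(Z,Z';\Z_2)\otimes R$ is determined by its values on the $2c$-simplices. So the component of $\wt x$ in this summand of \eqref{kun} is $\wt b\otimes\lambda\eta^c$. Mapping to absolute cohomology and using Lemmas \ref{eta} and \ref{extract} gives
$$
\theta^{c-1}b\otimes\lambda\eta\ \in\ \Alg^c\otimes R.
$$
By Lemma \ref{eta} and Proposition \ref{tau}, $\lambda\eta\notin2R$. So some $\Z_2$-linear map $R\to\Z_2$ takes it to $1$. Applying this map, and recalling that $\theta\in2\Z_2^\times$, we deduce that $2^{c-1}b\in\Alg^c$.

Thus an odd multiple of $2^{c-1}b$ is algebraic. By Proposition \ref{y}, applied on $Y$, so is $2^Nb$ for $N\gg0$. Therefore $2^{c-1}b$ is algebraic. \hfill$\square$

\section{Examples}\label{examples}

In this Section we prove Theorem \ref{sharp}.

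\subsection*{Smooth schemes}
Any special orthogonal bundle $F$ on a smooth projective variety $Y$ is the obstruction bundle of an oriented $(-2)$-shifted symplectic structure on $Y$. This is Roytenberg's construction \cite{Ro} with the grading reversed. Let
$$
0\To\Lambda^2F\To\mathrm{At}\To T_Y\To0
$$
be the Atiyah sequence of the orthogonal bundle $F$. Take the quotient of $\Sym\big(F[1]\oplus\mathrm{At}[2]\big)$ which identifies the two copies of $\Lambda^2F$ in degree $-2$, and give it the zero differential. It carries a Poisson bracket of degree 2, defined by the quadratic form on $F$ and the actions of $\mathrm{At}$ on $\cO_Y$, $F$ and itself. In \'etale local coordinates and orthonormal frames this is the Darboux model of the zero section of $F$. So the inverse of the bracket is a global, strictly closed, nondegenerate 2-form of degree $-2$.

Call the result $M$. Since $Y$ is smooth, the cone $C$ \eqref{cone} is the isotropic subbundle $a(T)\subset E_1$, whose reduction is $F$. By Proposition \ref{gc}(2) and \eqref{red},
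$$
\vd\ =\ 2\dim Y-\rk F,\qquad\BJ\ =\ \pm\,e(F^\R)\cap[Y].
$$
Replacing $Y$ by $Y\times\PP^j$ raises $\vd$ by $2j$. It does not affect the excess dimension, or which multiples of $e(F^\R)$ are algebraic or zero. So in each part of Theorem \ref{sharp} we need only treat the smallest virtual dimension.

\subsection*{Quadric bundles}
Let $Z$ be the product of $2\delta$ pairwise nonisogenous elliptic curves without complex multiplication. On the $i$th curve choose a class $x_i\in H^1(\,\cdot\,,\Z)$ and a circle on which it has degree 1. Let $\TT\subset Z$ be the product of these circles. The ring of Hodge classes of $Z$ is generated by the pullbacks of the point classes of the factors \cite{Im}. Hence \emph{algebraic classes of positive degree vanish on $\TT$}.

Let $L_i$ be the flat orthogonal line bundle with $w_1(L_i^\R)=x_i$ mod 2, and set
$$
E\ :=\ L_1\oplus\dots\oplus L_{2\delta}\ \oplus\ (L_1\otimes\dots\otimes L_{2\delta})\ \oplus\ \cO_Z.
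$$
This is an $SO(2\delta+2,\C)$ bundle, and $w_2(E^\R)$ is the reduction of $\omega:=\sum_{i<j}x_ix_j$.

By a \emph{twisted sheaf} on a variety over $Z$ we mean a $\mathrm{Spin}(2\delta+2)$-equivariant sheaf on the pullback of the frame bundle of $E$, on which $-1$ acts as $-1$. The half spinor bundles $S^\pm$ are examples. The next argument is an instance of the Hodge theoretic method for bounding the index of a Brauer class; see \cite{Ho,dJP}.

\begin{lem}\label{index}
The rank of any coherent twisted sheaf on $Z$ is divisible by $2^\delta$.
\end{lem}

\begin{proof}
Since $Z$ is smooth and projective, we can take a finite resolution and so need only consider a twisted bundle $\cG$. Its rational Chern character is
$$
\ch_j(\cG)\ =\ 2^{-j}\ch_j\big(\Sym^2\cG-\Lambda^2\cG\big).
$$
The bundles on the right are untwisted and algebraic, so $\ch(\cG)|_\TT=\rk\cG$.

The lift $\omega$ of $w_2$ defines a spin$^c$ structure on $E^\R$, and so a topological twisted line bundle $N$ with $c_1(N^2)=\omega$. Then $\cG\otimes N$ is untwisted. The Chern character of a bundle on a torus is integral, and $\omega^\delta/\delta!=x_1\cdots x_{2\delta}$. Therefore
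$$
\int_\TT\ch(\cG\otimes N)\ =\ \rk\cG\int_\TT e^{\omega/2}\ =\ 2^{-\delta}\rk\cG
$$
is an integer.
\end{proof}

Let $\pi\colon Y\to Z$ be the bundle of isotropic lines $U\subset E$, and let $F=U^\perp/U$. Then $\dim Y=4\delta$ and $\rk F=2\delta$, so $d=3\delta$.

A fibre $Q$ of $\pi$ is a quadric of dimension $2\delta$. If $h$ is its hyperplane class then $c(F|_Q)=(1-h^2)^{-1}$, so
$$
\int_Qe(F^\R)^2\ =\ (-1)^\delta\int_Qc_{2\delta}(F)\ =\ \pm2.
$$
Let $S_F^\pm:=S^\pm/\,U\!\cdot\!S^\mp$, where the dot is Clifford multiplication. These twisted bundles on $Y$ form an irreducible graded Clifford module for $F$. Hence $\ch(S_F^+-S_F^-)|_Q$ is $\pm e(F^\R)$ plus terms of higher degree.

Suppose $k\,e(F^\R)$ is algebraic modulo torsion. Then it is the leading term of $\ch(\alpha)$ for some $\alpha\in K_0(Y)$. By Riemann-Roch on $Q$, the twisted class $R\pi_*\big(\alpha\otimes(S_F^+-S_F^-)\big)$ on $Z$ has rank $\pm2k$. So $2^{\delta-1}$ divides $k$ by Lemma \ref{index}. This proves Theorem \ref{sharp}(1).

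\subsection*{Enriques surfaces}
Let $S$ be an Enriques surface. Its Brauer group is $H^3(S,\Z)=\Z/2$. By \cite{dJ} the generator $\alpha$ is the class of a smooth conic bundle, or equivalently of an $SO(3,\C)$ bundle $F_0$. Then $e(F_0^\R)$, which is the Bockstein of $w_2(F_0^\R)$, equals $\alpha$. So $(S,F_0)$ has $\vd=1$ and nonzero virtual class. This proves Theorem \ref{sharp}(3).

Let $B$ be a very general elliptic curve. Benoist and Ottem \cite[Theorem 0.1]{BO} show that
$$
H^4(S\times B,\Z)\ =\ H^4(S)\ \oplus\ \big(H^3(S)\otimes H^1(B)\big)\ \oplus\ \big(H^2(S)\otimes H^2(B)\big)
$$
contains a class which is not algebraic. The outer summands are algebraic, so $\alpha\times t$ is not algebraic for some $t\in H^1(B,\Z)$.

Let $L$ be the flat orthogonal line bundle with $w_1=t$ mod 2, and set $F:=(F_0\oplus\cO)\otimes L$. Since $t^2=0$ we have $w_4(F^\R)=\alpha\times t$ mod 2. Reduction mod 2 is injective on the middle summand, so the middle component of $e(F^\R)$ is $\alpha\times t$. Thus $(S\times B,F)$ has dimension 3, $\vd=2$ and a virtual class which is not algebraic. This proves Theorem \ref{sharp}(2).

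\section{Moduli of sheaves on Calabi-Yau 4-folds}\label{sheaves}

Let $(X,\cO_X(1))$ be a smooth projective 4-fold with $K_X\cong\cO_X$, and let $k\supset\C$ be a field. For a coherent sheaf $\cG$ on $X_k$, let $w(\cG)$ be the class of the Serre duality form on $\Ext^2(\cG,\cG)$ in the Witt group $W(k)$.

\begin{lem}\label{add}
The class $w(\cG)$ is additive in short exact sequences. It vanishes if $\dim\cG\le1$.
\end{lem}

\begin{proof}
An exact sequence $0\to\cG'\to\cG\to\cG''\to0$ filters $R\Hom(\cG,\cG)$, compatibly with composition and trace. This gives a spectral sequence
$$
\Ext^*(\cG'\oplus\cG'',\cG'\oplus\cG'')\ \Longrightarrow\ \Ext^*(\cG,\cG).
$$
Each page carries a perfect pairing for which the differential is self-adjoint up to sign. So in total degree 2, each page is the reduction of the previous one by the isotropic subspace of boundaries. The limit is the associated graded of a self-dual filtration on $\Ext^2(\cG,\cG)$. None of these steps changes the Witt class, so $w(\cG)=w(\cG'\oplus\cG'')$. The cross terms $\Ext^2(\cG',\cG'')\oplus\Ext^2(\cG'',\cG')$ are hyperbolic, which proves additivity.

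At a closed point with tangent space $T$, the form on $\Ext^2=\Lambda^2T$ factors through the wedge product. So $v\wedge T$ is a maximal isotropic for any nonzero $v\in T$.

For a smooth curve $\Gamma\subset X_k$ with normal bundle $N$ there is an exact sequence
$$
0\To H^1(N)\To\Ext^2(\cO_\Gamma,\cO_\Gamma)\To H^0(\Lambda^2N)\To0.
$$
The subspace $H^1(N)$ is isotropic, because the local-to-global spectral sequence is multiplicative and $\Gamma$ has no $H^2$. It has half the dimension, because $\Lambda^2N\cong N^*\otimes K_\Gamma$. So $w(\cO_\Gamma)=0$.

Finally, Koll\'ar and Voisin \cite[Theorem 1.2]{KV} prove that on a smooth projective variety over a field of characteristic zero, Chow groups below the middle dimension are generated by smooth subvarieties. So in $K_0(X_k)$, the class of any sheaf of dimension at most 1 is a combination of classes of smooth curves and closed points.
\end{proof}

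\begin{proof}[Proof of Theorem \ref{CY}]
Write $\ell(\cG)$ for the dimension of the anisotropic form representing $w(\cG)$. It is at most $\dim\Ext^2(\cG,\cG)$, so it is bounded on any bounded family of sheaves. Anisotropic dimension is subadditive on $W(k)$.

Let $x$ be a point of one of our moduli spaces, with residue field $k$. The universal sheaf gives a geometrically stable sheaf $\cF$ on $X_k$ with $\Ob_x=\Ext^2(\cF,\cF)$. We must bound $\ell(\cF)$ in terms of $\ch_0,\ch_1,\ch_2$.

First let $\cG$ be any sheaf of dimension at most 2 whose associated 2-cycle has bounded degree. By Lemma \ref{add}, $w(\cG)=\sum_jw(\cO_{S_j})$ for integral surfaces $S_j\subset X_k$ of bounded total degree. Reduced subschemes of pure dimension 2 and bounded degree form a bounded family \cite[Section 2]{Gr}. So $\ell(\cG)$ is bounded. This proves the case $\ch_0=\ch_1=0$.

Now suppose $\ch_0>0$. Then $\cG:=\cF^{**}/\cF$ has dimension at most 2. The reflexive sheaf $\cF^{**}$ is slope semistable. The first two coefficients of its Hilbert polynomial are fixed and the third is bounded below. Such sheaves form a bounded family \cite[Theorem 4.4]{La}. This bounds both $\ell(\cF^{**})$ and the degree of the 2-cycle of $\cG$. Hence it bounds $\ell(\cF)\le\ell(\cF^{**})+\ell(\cG)$.
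\end{proof}

\begin{rmk}\label{last}
Lemma \ref{add} also gives a sufficient condition for the power of 2 to disappear. Suppose that $H^1(\cO_X)=0$, and that $A^2(X)\to A^2(X_k)/2$ is onto for every finitely generated field extension $k$ of $\C$. Then $K_0(X_k)$ is generated by $K_0(X)$, by $2K_0(X_k)$ and by sheaves of dimension at most 1. Since $2W(k)=0$, every $w(\cF)$ comes from $W(\C)=\Z/2$. So Theorem \ref{bord} holds with $m=1$ for all fine, oriented, projective moduli spaces on $X$ of even virtual dimension. For complete intersections this hypothesis is a form of the weak Lefschetz conjecture for Chow groups, which we cannot prove.
\end{rmk}

\end{document}
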